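\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\brad}{b_{\mathrm{rad}}}
\newcommand{\btan}{b_{\mathrm{tan}}}
\newcommand{\var}{\text{-var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Rough differential equations with critical drift]{Rough differential equations with a drift of critical tangential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

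\keywords{rough paths, non-explosion, strong completeness, fractional Brownian motion}
\subjclass[2020]{60L20, 60H10, 60G22, 34F05}

\begin{abstract}
We determine how fast the tangential part of the drift in a rough differential equation may grow when its radial part grows at most linearly outwards. For $p$-rough paths and bounded $\Lip^\gamma$ diffusion vector fields, $\gamma>p$, the critical order is $p/(p-1)$. For additive noise it is $1+p/(p-1)$. The critical order itself is allowed, and we give a necessary and sufficient integral test as well as bounds for the semiflow. The same test, with $p=1/H$, decides strong completeness for equations driven by a fractional Brownian motion with Hurst parameter $H$. In particular, for Brownian motion the threshold is quadratic growth for multiplicative noise and cubic growth for additive noise. Beyond the threshold we construct planar equations with a purely rotational drift for which, almost surely, some solution explodes.
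\end{abstract}

\maketitle

\section*{Introduction}

We consider rough differential equations (RDE) in the sense of Lyons \cite{Lyo98},
\begin{align}\label{eqn:rde}
 dy=b(y)\,dt+\sigma(y)\,d\bx_t;\qquad t\in[0,T],
\end{align}
on $\R^m$. Here $\bx$ is a $p$-rough path, the vector fields $\sigma=(\sigma_1,\dots,\sigma_d)$ are bounded with bounded derivatives, and the drift $b$ is unbounded. For $\xi\neq0$ we split $b$ into its radial and tangential parts,
\[
 \brad(\xi):=\frac{\langle b(\xi),\xi\rangle}{|\xi|},\qquad \btan(\xi):=b(\xi)-\brad(\xi)\frac{\xi}{|\xi|}.
\]
Without noise, the one-sided condition
\begin{align}\label{eqn:onesided}
 \langle b(\xi),\xi\rangle\le C(1+|\xi|^2)\quad\text{for all }\xi\in\R^m
\end{align}
rules out explosion, whatever $\btan$ is. With noise this fails: Cox, Hutzenthaler and Jentzen \cite[Section 3.3]{CHJ13} showed that a planar rotation of cubic growth explodes when a suitable continuous path is added. The question is therefore how fast $\btan$ may grow. It also arises for stochastic differential equations (SDE). Such an equation is \emph{strongly complete} if, outside a single null set, the solutions exist globally for all initial conditions and form a continuous semiflow. This is a stronger property than almost sure non-explosion for each initial condition, cf.\ \cite{LS11}.

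Riedel and Scheutzow \cite[Theorem 4.3]{RS17} constructed the semiflow of \eqref{eqn:rde} under \eqref{eqn:onesided} when $\btan$ grows at most linearly and $\sigma\in\Lip^{\gamma+1}$, $\gamma>p$. For additive noise, Scheutzow and Schulze \cite{SS17} allowed quadratic growth. The best exponents we know of are due to Li and Ying \cite{LY25}, who work with $\alpha$-H\"older signals and also admit unbounded $\sigma$. For multiplicative noise they allow $|b|$ to grow with any order below $1+\alpha/2$ if $\alpha\in(1/3,1/2]$, and below $1+\alpha$ if $\alpha>1/2$. For additive noise they allow tangential growth of order $2+\alpha$, and they show that this is asymptotically sharp for small $\alpha$. Ying \cite{Yin26} extended their method to branched rough paths; strongly damped equations are studied in \cite{BCMW22}. In the opposite direction, Chemnitz, Engel and Scheutzow \cite{CES26} recently found the first SDE with additive Brownian noise which satisfies \eqref{eqn:onesided} and is not strongly complete. They settle the case of planar rotations with monotone shear, where explosion requires tangential growth of order at least about $5$. For additive Brownian noise and general drifts, these results place the critical order between $5/2$ and $5$. For multiplicative Brownian noise they give every order below $5/4$.

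In this work we find the exact threshold. It is suggested by the following heuristic. If the solution moves tangentially with speed $V$, then $\sigma(y_t)$ may change its sign on the time scale $1/V$. An $\alpha$-H\"older signal has increments of size $V^{-\alpha}$ on this scale. In the worst case all of them push outwards, which produces a radial speed $V^{1-\alpha}$. If $\sigma$ is constant, only the radial direction changes, and $V$ has to be replaced by $V/|y|$. Our results show that nothing worse can happen. They also show that for almost every fractional Brownian path this worst case is realized, up to a constant, by some exceptional initial condition. They can be summarized as follows.

\begin{theorem}\label{thm:intro}
Let $m\ge2$, $H\in(0,1)$, and let $g\colon[0,\infty)\to(0,\infty)$ be nondecreasing. For $\lambda\in\{0,1\}$, let $\mathcal B_\lambda$ be the set of locally Lipschitz vector fields $b$ on $\R^m$ which satisfy \eqref{eqn:onesided} for some $C$ and
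\[
 |\btan(\xi)|\le|\xi|^\lambda g(|\xi|)\quad\text{for all }|\xi|\ge1.
\]
Let $B$ denote a fractional Brownian motion with Hurst parameter $H$. The following are equivalent:
\begin{itemize}
 \item[(i)] $\displaystyle\int_1^\infty\frac{dr}{g(r)^{1-H}}=\infty$.
 \item[(ii)] Equation \eqref{eqn:rde} induces a continuous semiflow for all $b\in\mathcal B_0$, all $\sigma\in\Lip^\gamma$ with $\gamma>1/H$, and all weak geometric $1/H$-rough paths $\bx$.
 \item[(iii)] The equation $dy=b(y)\,dt+dx$ induces a continuous semiflow for all $b\in\mathcal B_1$ and all continuous paths $x$ of finite $1/H$-variation.
 \item[(iv)] The SDE $dY=b(Y)\,dt+dB$ is strongly complete for all $b\in\mathcal B_1$.
\end{itemize}
If $H>1/4$ and $\mathbf B$ is the natural lift of $B$, they are also equivalent to:
\begin{itemize}
 \item[(v)] The SDE $dY=b(Y)\,dt+\sigma(Y)\,d\mathbf B$ is strongly complete for all $b\in\mathcal B_0$ and all $\sigma\in\Lip^\gamma$ with $\gamma>1/H$.
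\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, apply Theorems \ref{thm:main} and \ref{thm:fbm} with $f(r)=g(r)^{1-H}+2C(1+r)$, cf.\ the comment after \eqref{eqn:osgood}. If (i) fails, apply Theorem \ref{thm:explosion} with $f=g^{1-H}$.
\end{proof}

We add some comments.
\begin{itemize}
 \item[(a)] The critical orders are $1/(1-H)$ for multiplicative noise and $2+H/(1-H)$ for additive noise. For Brownian motion they are $2$ and $3$. In that case (v) is a Stratonovich equation. The It\^o equation obeys the same criterion, because the correction term is bounded and Lipschitz.
 \item[(b)] The implication from (i) to (iv) and (v) is not a special case of (ii) and (iii), since the paths of $B$ have infinite $1/H$-variation.
 \item[(c)] Theorem \ref{thm:main} is more general than (ii) and (iii). It allows Osgood growth in the radial direction and drifts which are not locally Lipschitz, and it provides bounds. It contains \cite[Theorem 4.3]{RS17} for $p>1$ and needs one derivative less of $\sigma$.
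 \item[(d)] The criterion concerns the whole class $\mathcal B_\lambda$. An individual drift may grow faster and still give a strongly complete SDE, cf.\ \cite[Theorem B]{CES26}. We do not treat the unbounded $\sigma$ and the non-geometric rough paths of \cite{LY25,Yin26}.
 \item[(e)] The exponent $1/(1-H)$ has also appeared in a local problem. For scalar noise and $H>1/2$, Shen and Zhou \cite{SZ26} show that it is the critical power of the logarithm in the modulus of continuity which guarantees uniqueness for one-sided Lipschitz drifts.
\end{itemize}

Section \ref{sec:notation} fixes notation and lists the facts we quote. Section \ref{sec:prelim} contains the basic radial estimate and the local theory. The semiflow is constructed in Section \ref{sec:semiflows} for deterministic rough paths and in Section \ref{sec:fbm} for fractional Brownian motion. In Section \ref{sec:model} we show that connected sets expand linearly under a periodic model flow. This is used in Section \ref{sec:explosion} to prove explosion.

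\section{Notation and facts from rough path theory}\label{sec:notation}

We use the notation of \cite{FV10} for weak geometric $p$-rough paths, the homogeneous $p$-variation norm $\|\bx\|_{p\var;[s,t]}$, control functions and the spaces $\Lip^\gamma$. We write $a^-:=\max\{-a,0\}$, and $C$ denotes a constant which may change from line to line. Let $p>1$. Two settings are treated at the same time, and they are distinguished by a parameter $\lambda$:
\begin{itemize}
 \item[(M)] \emph{Multiplicative noise}, $\lambda=0$: $\sigma\in\Lip^\gamma$ for some $\gamma>p$, and $\bx$ is a weak geometric $p$-rough path.
 \item[(A)] \emph{Additive noise}, $\lambda=1$: $\sigma$ is a constant matrix, and $\bx=x$ is a continuous path of finite $p$-variation.
\end{itemize}
Let $\psi(s,t,\xi)$, $s,t\in[0,T]$, be the flow of $dy=\sigma(y)\,d\bx$ from time $s$ to time $t$, and let $D\psi$ be its derivative in $\xi$. In (A) we have $\psi(s,t,\xi)=\xi+\sigma(x_t-x_s)$, and the next lemma is trivial. In (M) it follows from \cite[Theorems 10.14, 10.26, 11.12, 11.13 and Proposition 11.11]{FV10}; for part (ii) see also \cite[Lemma 2.3]{RS17}.

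\begin{lemma}\label{lem:flow}
\begin{itemize}
 \item[(i)] $\psi$ is a flow of $C^1$-diffeomorphisms, and $\psi$ and $D\psi$ are jointly continuous. If $\bx^n\to\bx$ in $p$-variation, the corresponding flows and their derivatives converge locally uniformly.
 \item[(ii)] There is a constant $K\ge1$, depending only on $p$, $\gamma$, $|\sigma|_{\Lip^\gamma}$ and the dimensions, such that $\|\bx\|_{p\var;[s,t]}\le\eta\le1$ implies
 \begin{align}\label{eqn:flowbounds}
  |\psi(u,v,\xi)-\xi|\le K\eta,\qquad|D\psi(u,v,\xi)-I_m|\le(1-\lambda)K\eta
 \end{align}
 for all $u,v\in[s,t]$ and $\xi\in\R^m$.
\end{itemize}
\end{lemma}

We need two more deterministic facts. First, in (M) there are Lipschitz paths $x^n$ whose lifts $\bx^n$ are bounded in $p$-variation and converge to $\bx$ in $\bar p$-variation for $p<\bar p<\lfloor p\rfloor+1$ \cite[Proposition 8.12 and Lemma 8.16]{FV10}. Second, if $x$ and $h$ are Lipschitz paths, the lift of the pair $(x,h)$ has $p$-variation norm at most $C(\|\bx\|_{p\var}+\|h\|_{1\var})$, where $C$ depends only on $p$ and the dimensions \cite[Section 9.4]{FV10}.

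For $\eta>0$, let $n(\eta;s,t)$ be the smallest number of intervals into which $[s,t]$ can be divided so that the $p$-variation norm of $\bx$ is at most $\eta$ on each of them. If $\omega$ controls the $p$-variation of $\bx$, then
\begin{align}\label{eqn:count}
 n(\eta;s,t)\le1+\eta^{-p}\omega(s,t).
\end{align}
As in \cite{CLL13,RS17}, $N_1(\omega)$ is the number of interior points in the greedy partition of $[0,T]$ into consecutive intervals with $\omega=1$, the last of which may have $\omega\le1$.

A fractional Brownian motion $B$ in $\R^d$ is assumed to have independent components. If $H>1/4$ and $p>1/H$, it has a natural lift to a $p$-rough path $\mathbf B$, whose $p$-variation norm on compact intervals has moments of all orders. The increments of $\mathbf B$ on an interval are measurable functions of the increments of $B$ on that interval, and $\mathbf B$ inherits self-similarity and stationarity of increments from $B$, cf.\ \cite{CQ02} and \cite[Chapter 15]{FV10}. In setting (A) we put $\mathbf B=B$, and the same statements hold for all $H\in(0,1)$.

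\section{Preliminaries}\label{sec:prelim}

The drift $b$ is always continuous. We define solutions by the flow decomposition used in \cite{RS17}.

\begin{definition}\label{def:solution}
A continuous path $y$, defined on a subinterval of $[0,T]$, \emph{solves} \eqref{eqn:rde} if for some $s\in[0,T]$ the path $z_u:=\psi(u,s,y_u)$ is continuously differentiable and
\begin{align}\label{eqn:ode}
 \dot z_u=D\psi(s,u,z_u)^{-1}\,b(\psi(s,u,z_u))=D\psi(u,s,y_u)\,b(y_u).
\end{align}
\end{definition}

By the chain rule, \eqref{eqn:ode} then holds for every $s$. In setting (A), and for Lipschitz driving paths, the definition is equivalent to the usual integral equation. By Peano's theorem local solutions exist. Since $\psi(s,t,\xi)-\xi$ is bounded, a solution which cannot be continued up to time $T$ tends to infinity, and we say that it \emph{explodes}. If solutions are unique forward in time and none explodes, we write $\phi(s,t,\xi)$ for the value at time $t\ge s$ of the solution which starts in $\xi$ at time $s$. Then $\phi(s,t,\cdot)=\phi(u,t,\cdot)\circ\phi(s,u,\cdot)$ for $s\le u\le t$, and $\phi$ is the \emph{semiflow} of \eqref{eqn:rde}.

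Set $\varrho(\xi):=(1+|\xi|^2)^{1/2}$. In the following estimate the scale $\eta$ is free. We will later adapt it to the size of the drift.

\begin{lemma}\label{lem:radial}
If $y$ solves \eqref{eqn:rde} on $[s,t]$ and $\eta\in(0,1]$, then
\[
 \left|\varrho(y_t)-\varrho(y_s)-\int_s^t\frac{\langle b(y_u),y_u\rangle}{\varrho(y_u)}\,du\right|\le K\eta\,n(\eta;s,t)+3K\eta\int_s^t\frac{|b(y_u)|}{\varrho(y_u)^\lambda}\,du.
\]
\end{lemma}

\begin{proof}
By summing over a partition we may assume that $\|\bx\|_{p\var;[s,t]}\le\eta$. Let $z_u=\psi(u,s,y_u)$, so that $z_s=y_s$ and $|z_u-y_u|\le K\eta$. The gradient $\nabla\varrho(\xi)=\xi/\varrho(\xi)$ is a projection of the unit vector $(1,\xi)/|(1,\xi)|$. Hence $|\nabla\varrho|\le1$ and $|\nabla\varrho(z_u)-\nabla\varrho(y_u)|\le2|z_u-y_u|/\varrho(y_u)$. From \eqref{eqn:ode} and \eqref{eqn:flowbounds},
\[
 \left|\frac d{du}\varrho(z_u)-\langle\nabla\varrho(y_u),b(y_u)\rangle\right|\le\left((1-\lambda)K\eta+\frac{2K\eta}{\varrho(y_u)}\right)|b(y_u)|\le3K\eta\frac{|b(y_u)|}{\varrho(y_u)^\lambda}.
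\]
Integrate, and use $|\varrho(y_t)-\varrho(z_t)|\le K\eta$.
\end{proof}

For uniqueness we assume that for every $R>0$ there are $\kappa_R\in(0,1]$ and $C_R>0$ such that
\begin{align}\label{eqn:local}
 \langle b(\xi)-b(\xi'),\xi-\xi'\rangle+\kappa_R|b(\xi)-b(\xi')|\,|\xi-\xi'|\le C_R|\xi-\xi'|^2\quad\text{for }|\xi|,|\xi'|\le R.
\end{align}
This is a local form of the $\delta$-monotonicity of \cite{Kov07}, imposed on $-b$. It holds with $\kappa_R=1$ if $b$ is locally Lipschitz. It also holds with $\kappa_R=1$ under the local conditions of \cite[Theorem 4.3]{RS17}. These bound the component of $b(\xi)-b(\xi')$ along $\xi-\xi'$ from above, and the orthogonal component in norm, by a multiple of $|\xi-\xi'|$.

When $\sigma$ is only in $\Lip^\gamma$, the matrix $D\psi$ in \eqref{eqn:ode} need not be Lipschitz in space. We therefore compare solutions directly.

\begin{lemma}\label{lem:difference}
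For all $R,\varepsilon>0$ there is $\delta>0$ with the following property. Let $y,\tilde y$ be solutions on $[s,t]$ which are bounded by $R$, and let $t-s\le\delta$. Then $\Delta:=y-\tilde y$ and $\beta:=b(y)-b(\tilde y)$ satisfy
\begin{align}\label{eqn:difference}
 \left|\Delta_t-\Delta_s-\int_s^t\beta_u\,du\right|\le\varepsilon\left(|\Delta_s|+\int_s^t|\beta_u|\,du\right).
\end{align}
\end{lemma}

\begin{proof}
In (A) the left hand side vanishes. In (M), fix $\bar p\in(p,\gamma)$ with $\lfloor\bar p\rfloor=\lfloor p\rfloor$. Take the Lipschitz approximations $x^n$ from Section \ref{sec:notation} and let $\psi^n$ be their flows. With $z_u=\psi(u,s,y_u)$, the path $y^n_u:=\psi^n(s,u,z_u)$ starts in $y_s$ and solves
\[
 dy^n=dh^n+\sigma(y^n)\,dx^n,\qquad\text{where }\dot h^n_u:=D\psi^n(s,u,z_u)\dot z_u.
\]
By Lemma \ref{lem:flow}, $y^n\to y$ and $\dot h^n\to b(y)$ uniformly. Define $\tilde y^n$ and $\tilde h^n$ in the same way.

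For $\theta\in[0,1]$, solve the same equation with forcing $h^\theta=\theta h^n+(1-\theta)\tilde h^n$ and initial value $\theta y_s+(1-\theta)\tilde y_s$. Let $J^\theta_u$ be the Jacobian of its flow from time $u$ to time $t$ along this solution. Differentiation in $\theta$ and variation of constants give
\[
 y^n_t-\tilde y^n_t=\int_0^1\left(J^\theta_s\Delta_s+\int_s^tJ^\theta_u\,d(h^n-\tilde h^n)_u\right)d\theta.
\]
The interpolated equation is a driftless equation with driver $(x^n,h^\theta)$. Its vector fields are the $\sigma_i$ and the coordinate fields. For large $n$, the lift of the driver has $\bar p$-variation norm on $[s,t]$ at most $C(\|\bx\|_{p\var;[s,t]}+\delta\sup_{|\xi|\le R}|b(\xi)|+\delta)$. If $\delta$ is small, \eqref{eqn:flowbounds} thus gives $|J^\theta_u-I_m|\le\varepsilon$. It remains to let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:local}
Assume \eqref{eqn:local}. Then solutions are unique forward in time. If no solution starting at time $s$ explodes, these solutions depend continuously on the initial value, uniformly on $[s,T]$. If no solution explodes at all, then:
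\begin{itemize}
 \item[(i)] $\phi(s,t,\xi)$ is jointly continuous and locally Lipschitz in $\xi$. If $\bx^n\to\bx$ in $p$-variation, the solutions driven by $\bx^n$ converge uniformly to the one driven by $\bx$.
 \item[(ii)] In setting (M), $\phi(0,\cdot,\xi)$ is a solution in the sense of Friz and Victoir \cite[Definition 10.17]{FV10}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $y,\tilde y$ be solutions on $[s,t]$ which are bounded by $R$. Put $\kappa=\kappa_R$ and $\varepsilon=\kappa/16$. Take $\delta$ from Lemma \ref{lem:difference}, and decrease it so that $\delta<\kappa/(8C_R)$. We claim that $|\Delta_t|\le2|\Delta_s|$ if $t-s\le\delta$.

Otherwise there is $a>0$ with $|\Delta_s|<a$ and $|\Delta_t|>2a$. Let $s'$ be the last time in $[s,t]$ at which $|\Delta|=a$. As long as $\int_{s'}^u|\beta|\le a/2$, estimate \eqref{eqn:difference} shows that $\Delta_u$ is within $2\varepsilon a$ of $\bar\Delta_u:=\Delta_{s'}+\int_{s'}^u\beta$, and hence that $|\Delta_u|\le2a$. So there is $t'\in(s',t]$ with $\int_{s'}^{t'}|\beta|=a/2$. On $[s',t']$ we have $|\Delta|\ge a$, so the unit vectors in the directions of $\Delta$ and $\bar\Delta$ differ by at most $4\varepsilon$. By \eqref{eqn:local},
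\[
 \frac d{du}|\bar\Delta_u|\le2aC_R-(\kappa-4\varepsilon)|\beta_u|.
\]
Therefore $|\Delta_{t'}|\le a(1+2C_R\delta-3\kappa/8+\kappa/8)<a$, which contradicts the choice of $s'$. This proves the claim. Iterating it gives uniqueness, and Lipschitz dependence on the initial value for solutions which remain in a fixed ball.

The right hand side of \eqref{eqn:ode} is continuous, and by Lemma \ref{lem:flow} it converges locally uniformly when $\bx^n\to\bx$. We apply the convergence theorem for ordinary differential equations \cite[Theorem II.3.2]{Har64}. If the right hand sides and the initial data converge, and if the limit problem has a unique solution up to time $T$, then the approximating solutions eventually exist up to time $T$ and converge uniformly. This gives the continuity statements. In particular $\phi$ is locally bounded, and so it is locally Lipschitz in $\xi$. Applying the same theorem to the Lipschitz approximations of $\bx$, with $\bar p$ in place of $p$, gives (ii).
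\end{proof}

\section{RDE semiflows for a drift of critical growth}\label{sec:semiflows}

Let $\alpha\in(0,1)$ and let $f\colon[0,\infty)\to(0,\infty)$ be nondecreasing. Our growth condition is
\begin{align}\label{eqn:growth}
 \brad(\xi)\le f(|\xi|),\qquad|\btan(\xi)|\le|\xi|^\lambda f(|\xi|)^{\frac\alpha{1-\alpha}}\big(f(|\xi|)+\brad(\xi)^-\big)\qquad\text{for }|\xi|\ge1,
\end{align}
together with
\begin{align}\label{eqn:osgood}
 \int_1^\infty\frac{dr}{f(r)}=\infty.
\end{align}
Condition \eqref{eqn:osgood} is equivalent to $\sum_k2^k/f(2^k)=\infty$, and thus to $\sum_k\min\{1,2^k/f(2^k)\}=\infty$. It is therefore preserved when $C(1+r)$ is added to $f(r)$. In this section and the next we may, and do, assume that $f(r)\ge1+r$.

As in \cite{LY25,Yin26}, we exclude explosion by estimating the time needed to cross annuli. We call $[s,t]$ a \emph{crossing at level $R$} of a solution $y$ if $|y_s|=R$, $|y_t|=2R$ and $R\le|y|\le2R$ on $[s,t]$. A solution which starts in the ball of radius $2^{k_0}$ and reaches the radius $2^{k_1}$ has non-overlapping crossings $[s_k,t_k]$ at the levels $2^k$, $k_0\le k<k_1$.

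\begin{lemma}\label{lem:crossing}
Let $R,F,\Lambda\ge1$, and suppose that
\begin{align}\label{eqn:frozen}
 \brad(\xi)\le F,\qquad|\btan(\xi)|\le|\xi|^\lambda\Lambda\big(F+\brad(\xi)^-\big)
\end{align}
for $R\le|\xi|\le2R$. Then every crossing $[s,t]$ at level $R$ satisfies
\[
 R\le3F(t-s)+\frac1\Lambda\,n\Big(\frac1{12K\Lambda};s,t\Big).
\]
\end{lemma}

\begin{proof}
At any point with $|\xi|\ge1$ where \eqref{eqn:frozen} holds, we have $|b|\le2\varrho^\lambda\Lambda(F+\brad^-)$ and $\langle b,\xi\rangle/\varrho\le F-\brad^-/2$. Hence
\begin{align}\label{eqn:cone}
 \frac{\langle b(\xi),\xi\rangle}{\varrho(\xi)}+\frac{|b(\xi)|}{4\Lambda\varrho(\xi)^\lambda}\le\frac32F.
\end{align}
Now apply Lemma \ref{lem:radial} with $\eta=1/(12K\Lambda)$, and use $\varrho(y_t)-\varrho(y_s)\ge R/2$.
\end{proof}

We come to our first main result.

\begin{theorem}\label{thm:main}
Let $p>1$, consider setting (M) or (A), and let $\omega$ control the $p$-variation of $\bx$. Assume that $b$ is continuous and satisfies \eqref{eqn:local}, and that \eqref{eqn:growth} and \eqref{eqn:osgood} hold with $\alpha=1/p$.
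\begin{enumerate}
 \item No solution explodes. The semiflow $\phi$ exists and has the properties (i) and (ii) of Proposition \ref{prop:local}.
 \item Suppose that for some $C_b\ge1$ and $1\le q\le p/(p-1)$,
 \[
  \brad(\xi)\le C_b|\xi|,\qquad|\btan(\xi)|\le C_b|\xi|^{\lambda+q-1}\big(|\xi|+\brad(\xi)^-\big)\qquad\text{for }|\xi|\ge1.
 \]
 Put $\vartheta:=1-(p-1)(q-1)\in[0,1]$ and
 \[
  M:=\begin{cases}Ce^{CT}\big(1+|\xi|+N_1(\omega)^{1/\vartheta}\big)&\text{if }\vartheta>0,\\ Ce^{C(T+N_1(\omega))}(1+|\xi|)&\text{if }\vartheta=0.\end{cases}
 \]
 For a constant $C$ depending only on $p$, $q$, $K$, $C_b$ and $\sup_{|\xi'|\le1}|b(\xi')|$, we have
 \[
  \|\phi(0,\cdot,\xi)\|_{\infty;[0,T]}\le M,\qquad\|\phi(0,\cdot,\xi)\|_{p\var;[0,T]}\le M^{\lambda+q}\qquad\text{for all }\xi\in\R^m.
 \]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
 \item[(i)] For $\lambda=0$ and $q=1$ these are the bounds of \cite[Theorem 4.3]{RS17}.
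 \item[(ii)] Condition \eqref{eqn:local} is needed only for uniqueness and continuity. Non-explosion and the bounds hold for every solution without it.
 \item[(iii)] Through the term $\brad^-$, damping permits additional tangential growth. For instance, if $\brad(\xi)=-|\xi|^3$ and $\lambda=0$, then $\btan$ may grow with order $3+1/(p-1)$. We make no claim of optimality for this term.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At level $2^k$ we apply Lemma \ref{lem:crossing} with $F=f(2^{k+1})$ and $\Lambda=F^{1/(p-1)}$. Since $\Lambda^{p-1}=F$, estimate \eqref{eqn:count} gives
\[
 2^k\le3F(t_k-s_k)+1+(12K)^pF\,\omega(s_k,t_k).
\]
An exploding solution has such crossings for all large $k$. Dividing by $F$ and summing, we would obtain $\sum_{k\ge k_0}2^k/f(2^{k+1})\le C(T+\omega(0,T))$, contrary to \eqref{eqn:osgood}. Together with Proposition \ref{prop:local}, this proves (1).

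For (2), write $N=N_1(\omega)$ and $y=\phi(0,\cdot,\xi)$, and let $I_0,\dots,I_N$ be the intervals of the greedy partition. Define $W(s,t)$ as $\sum_i\omega([s,t]\cap I_i)$ plus the number of partition points in $(s,t)$. Then $n(\eta;s,t)\le1+\eta^{-p}W(s,t)$ for $\eta\le1$, and the sum of $W$ over non-overlapping intervals is at most $2N+1$. Lemma \ref{lem:crossing} with $F=C_b2^{k+1}$ and $\Lambda=C_b2^{(k+1)(q-1)}$ yields, for $k\ge1$,
\[
 1\le C\big(t_k-s_k+2^{-k\vartheta}W(s_k,t_k)\big).
\]
Let $k_0$ be minimal with $2^{k_0}\ge2+|\xi|+N^{1/\vartheta}$, where the last term is omitted if $\vartheta=0$. If $|y|$ reaches $2^{k_1}$, summation gives $k_1-k_0\le C(T+2^{-k_0\vartheta}(2N+1))$. This proves the first bound, and we may assume that $\varrho(y)\le M$.

Next we estimate $\int|b(y)|$. Let $\Lambda=C_bM^{q-1}$. The left hand side of \eqref{eqn:cone} is at most $CM$ on the whole set $\{\varrho\le M\}$. Lemma \ref{lem:radial} with $\eta=1/(24K\Lambda)$ therefore gives
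\[
 \frac1{8\Lambda M^\lambda}\int_0^T|b(y_u)|\,du\le\varrho(\xi)+CMT+K\eta\,n(\eta;0,T)\le CM\big(1+T+NM^{-\vartheta}\big).
\]
For $u\le v$ in the same interval $I_i$, \eqref{eqn:ode} and \eqref{eqn:flowbounds} imply $|y_v-y_u|\le K\omega(u,v)^{1/p}+(1+K)\int_u^v|b(y)|$. Consequently
\[
 \|y\|_{p\var;[0,T]}\le K(N+1)+CM^{\lambda+q}\big(1+T+NM^{-\vartheta}\big).
\]
We have $N\le M$, and $N\le M^\vartheta$ if $\vartheta>0$. The second bound follows by enlarging the constant in $M$.
\end{proof}

\section{Semiflows driven by fractional Brownian motion}\label{sec:fbm}

Let $B$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$. Suppose first that $B$ is scalar. For a finitely supported signed measure $\mu$ of total mass zero, put $B(\mu)=\int B\,d\mu$. The spectral representation of $B$ reads $\E B(\mu)^2=c_H\int|\hat\mu(k)|^2|k|^{-1-2H}dk$. Since $|k|^{1+2H}\le(1+k^2)^2$, the Cauchy--Schwarz inequality gives
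\begin{align}\label{eqn:sobolev}
 \left|\int h\,d\mu\right|\le C\|h\|_{W^{2,2}(\R)}\|B(\mu)\|_{L^2}.
\end{align}
The same holds for vector-valued $B$, $h$ and $\mu$, with products read as scalar products.

The \emph{blocks of length $\ell$} of a process $X$ are the paths $X^j=(X_{j\ell+t}-X_{j\ell})_{t\in[0,\ell]}$, $j\ge0$. The next lemma rests on the asymptotic independence of distant blocks of $B$. Norros and Saksman \cite{NS09} studied this property in detail; we include a short proof of the bound we need.

\begin{lemma}\label{lem:lln}
Let $X$ be a continuous centered Gaussian process whose blocks of length $\ell$ form a stationary sequence. Assume that the covariances between different blocks are the same as for $B$, and that the covariance form of a single block is at least one half of that for $B$. If $G$ is measurable and $\E G(X^0)^2<\infty$, then
\[
 \E\max_{l\le n}\Big|\sum_{j<l}\big(G(X^j)-\E G(X^0)\big)\Big|^2\le Cn^{1+H}\quad\text{for all }n\ge1.
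\]
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ be scalar measures as above, supported in $[0,\ell]$ and $[j\ell,(j+1)\ell]$, where $j\ge2$. For each component of $B$ we have $\E B(\mu)B(\mu')=-\frac12\iint|t-s|^{2H}d\mu(s)d\mu'(t)$. Both measures have total mass zero, so the kernel may be replaced by its rectangular increment over $[0,s]\times[j\ell,t]$. This increment, and its derivatives of order at most two in each variable, are $O(j^{2H-2})$. A $C^2$ function on a compact interval extends to $W^{2,2}(\R)$ with controlled norm. Applying \eqref{eqn:sobolev} in each variable, we obtain
\[
 |\E B(\mu)B(\mu')|\le Cj^{2H-2}\|B(\mu)\|_{L^2}\|B(\mu')\|_{L^2}.
\]
By the assumptions on $X$, the correlation between linear functionals of $X^0$ and $X^j$ is thus at most $Cj^{2H-2}\le Cj^{H-1}$. For jointly Gaussian families, the maximal correlation between square integrable functionals equals the maximal correlation between linear ones \cite{KR60}. Hence a sum of $n$ consecutive terms $G(X^j)$ has variance at most $Cn^{1+H}$.

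Finally, an initial segment of $\{0,\dots,2^a-1\}$ is a union of dyadic intervals of distinct lengths. So for $n=2^a$ the maximum in the statement has $L^2$-norm at most $C\sum_{i\le a}(2^{a-i}2^{i(1+H)})^{1/2}\le C2^{a(1+H)/2}$.
\end{proof}

\begin{theorem}\label{thm:fbm}
Let $H\in(0,1)$ and $\bx=\mathbf B$. In setting (M) assume that $H>1/4$ and $\sigma\in\Lip^\gamma$ with $\gamma>1/H$. Let $b$ be continuous and satisfy \eqref{eqn:local}, and let \eqref{eqn:growth} and \eqref{eqn:osgood} hold with $\alpha=H$. Then almost surely no solution of \eqref{eqn:rde} explodes, and the conclusions of Proposition \ref{prop:local} hold. In particular, the equation is strongly complete.
\end{theorem}

\begin{proof}
Fix $T$ and $p>1/H$, with $p<\gamma$ in (M). Set $F_k=f(2^{k+1})$, $\tau_k=F_k^{-1/(1-H)}$ and
\[
 Z_{k,j}:=1+\big(\tau_k^{-H}\|\mathbf B\|_{p\var;[j\tau_k,(j+1)\tau_k]}\big)^p,\qquad E_k:=\tau_k\max_{l\le T/\tau_k+1}\Big|\sum_{j<l}(Z_{k,j}-\E Z_{k,j})\Big|.
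\]
By self-similarity, the law of the sequence $(Z_{k,j})_j$ does not depend on $k$. Lemma \ref{lem:lln} gives $\E E_k\le C\tau_k^{(1-H)/2}\le C2^{-k/2}$. Thus $\sum_k(\tau_k+E_k)<\infty$ almost surely, and we fix a sample path with this property.

Let $[s_k,t_k]$ be a crossing at level $2^k$. We apply Lemma \ref{lem:crossing} with $F=F_k$ and $\Lambda=F_k^{H/(1-H)}=\tau_k^{-H}$. By \eqref{eqn:count}, used on each grid interval, $n(1/(12K\Lambda);s_k,t_k)\le(12K)^p\sum_jZ_{k,j}$. Here the sum runs over the grid intervals which meet $[s_k,t_k]$. Since $1/\Lambda=F_k\tau_k$, we obtain
\[
 \frac{2^k}{F_k}\le3(t_k-s_k)+(12K)^p\tau_k\sum_jZ_{k,j}\le C(t_k-s_k+\tau_k+E_k).
\]
For an exploding solution the right hand side would be summable in $k$, contrary to \eqref{eqn:osgood}.
\end{proof}

\section{Linear expansion in a periodic model}\label{sec:model}

Far from the origin, and after rescaling, the examples of Section \ref{sec:explosion} are close to the planar system
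\begin{align}\label{eqn:model}
 du=\langle S(\varphi),dw\rangle,\qquad d\varphi=\Omega(u)\,dt,\qquad\Omega(u):=2+\cos u.
\end{align}
Here $w$ takes values in $\R^2$, and $S=(S^1,S^2)$ belongs to the compact family $\mathcal S$ of functions
\[
 S(\varphi)=(a_1\cos\varphi+a_2\cos3\varphi,\ a_3\sin\varphi),\qquad a_i\ge0,\quad1\le a_1+a_2\le3,\quad a_3\le1.
\]
We call $u=u(z)$ the \emph{height} of the point $z=(u,\varphi)$. Our aim is to show that the maximal height of a connected set grows linearly in mean when $w$ is a fractional Brownian motion.

The idea is to follow one point and to switch to a second point whenever the latter does better. For Brownian flows it goes back to \cite{CSS99}. It is used in \cite{CES26} to prove explosion, and linear expansion for periodic incompressible Brownian flows is studied in \cite{DKK04}. For $H\ne1/2$ the height of a single point is not a martingale. We will recover a martingale by splitting off independent pieces of the noise and adding a corrector to the height.

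Put $L=5\pi$ and $\mathcal C=\{w\in C([0,L];\R^2):w_0=0\}$. The substitution $v=u-\langle S(\varphi),w_t\rangle$, which is the flow decomposition of Definition \ref{def:solution}, turns \eqref{eqn:model} into
\begin{align}\label{eqn:hamilton}
 \dot v=-\langle S'(\varphi),w_t\rangle\,\Omega\big(v+\langle S(\varphi),w_t\rangle\big),\qquad\dot\varphi=\Omega\big(v+\langle S(\varphi),w_t\rangle\big).
\end{align}
This equation makes sense for $w\in L^2=L^2([0,L];\R^2)$. Let $\Psi^w$ be its time-$L$ map. The right hand side and its first derivatives are bounded by $C(1+|w_t|^2)$. By Gronwall's lemma, $\Psi^w(z)$ is continuous in $(z,S,w)\in\R^2\times\mathcal S\times L^2$, and so is its derivative with respect to $w$ in any fixed bounded direction.

For $w\in\mathcal C$, the time-$L$ map $\Phi^w$ of \eqref{eqn:model} is $\Psi^w$ followed by the shear $(v,\varphi)\mapsto(v+\langle S(\varphi),w_L\rangle,\varphi)$. It commutes with translations by $(2\pi\Z)^2$, so it acts on the torus $\mathbb T^2=(\R/2\pi\Z)^2$. The system \eqref{eqn:hamilton} is Hamiltonian, with a Hamiltonian that is periodic in $\varphi$, and $S$ has mean zero. It follows that $\Phi^w$ preserves area and that
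\begin{align}\label{eqn:flux}
 \int_{\mathbb T^2}(u\circ\Phi^w-u)=0,\qquad|u\circ\Phi^w-u|\le C_0\|w\|_\infty,
\end{align}
with an absolute constant $C_0$.

We now choose functions $h_i\in C_c^\infty((0,L);\R^2)$, $i\ge1$. The sequence $(h_i)_{i\ge3}$ is taken to be dense in $L^2$. The functions $h_1,h_2$ have vanishing second component and are supported in $(9\pi/2,L)$. We require that their first components satisfy, for $k\in\{2,6\}$,
\begin{align}\label{eqn:directions}
 \int\dot h_1\cos kt=-\int\dot h_2(L-t)\cos kt=1,\qquad\int\dot h_2\cos kt=\int\dot h_1(L-t)\cos kt=0.
\end{align}
This is possible because $1,\cos2t,\cos6t,t\cos2t,t\cos6t$ are linearly independent on every interval. Let
\[
 \zeta:=\sum_{i\ge1}\varepsilon_ig_ih_i,
\]
where the $g_i$ are independent standard Gaussian variables and the $\varepsilon_i>0$ make $\sum_i\varepsilon_i\|h_i\|_{W^{2,2}}$ as small as the next lemma requires. Then $\zeta$ is continuous and vanishes outside $(0,L)$, and $\|\zeta\|_\infty$ has moments of all orders. Both $\zeta$ and $\zeta':=\sum_{i\ge3}\varepsilon_ig_ih_i$ have full support in $L^2$.

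\begin{lemma}\label{lem:split}
For every $t_0\ge0$, a planar fractional Brownian motion can be realized as
\[
 B=\tilde B+\sum_{j\ge0}\zeta^j(\cdot-t_0-jL),
\]
where the $\zeta^j$ are independent copies of $\zeta$, and $\tilde B$ is a continuous centered Gaussian process independent of them. The process $\tilde B_{t_0+\cdot}-\tilde B_{t_0}$ has a law which does not depend on $t_0$. It satisfies the hypotheses of Lemma \ref{lem:lln} whenever $\ell$ is a multiple of $L$.
\end{lemma}

\begin{proof}
The translates of $h_i$ have disjoint supports. Applying \eqref{eqn:sobolev} to their linear combinations gives
\[
 \sum_j\Big(\int h_i(\cdot-t_0-jL)\,d\mu\Big)^2\le C\|h_i\|_{W^{2,2}}^2\,\E B(\mu)^2.
\]
If the $\varepsilon_i$ are small enough, the covariance form of $\sum_j\zeta^j(\cdot-t_0-jL)$ is therefore at most one half of that of $B$. (The restriction to total mass zero is harmless, as both processes vanish at time $0$.) Let $\tilde B$ be a Gaussian process whose covariance is the difference of the two. It has a continuous version by Kolmogorov's criterion. The remaining claims follow because the $\zeta^j$ are independent and identically distributed.
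\end{proof}

Let $\tilde w^j\in\mathcal C$ be the blocks of length $L$ of $\tilde B_{t_0+\cdot}-\tilde B_{t_0}$. The corresponding blocks of $B$ are $w^j=\tilde w^j+\zeta^j$. For deterministic $\tilde w\in\mathcal C$ we define the Markov operator $P_{\tilde w}V(z):=\E V(\Phi^{\tilde w+\zeta}z)$.

\begin{lemma}\label{lem:control}
Let $\mathcal K\subset\mathcal C$ be compact.
\begin{itemize}
 \item[(i)] There is $c_1\in(0,1)$ such that $\osc P_{\tilde w}e\le(1-c_1)\osc e$ for all $S\in\mathcal S$, all $\tilde w\in\mathcal K$ and all bounded measurable functions $e$ on $\mathbb T^2$. Here $\osc e=\sup e-\inf e$.
 \item[(ii)] For every $J>0$ there is $c_2>0$ such that
 \[
  \P\big(u(\Phi^{\tilde w+\zeta}z')>u(\Phi^{\tilde w+\zeta}z)+J\big)\ge c_2
 \]
 for all $S\in\mathcal S$, all $\tilde w\in\mathcal K$, and all $z=(u,\varphi)$, $z'=(u',\varphi')$ with $|u-u'|\le2\pi$ and $|\cos u-\cos u'|\ge1$.
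\end{itemize}
\end{lemma}

\begin{proof}
We use step functions $w$ with vanishing second component as controls in \eqref{eqn:hamilton}. Between the jumps of $w$, the height $u=v+\langle S(\varphi),w\rangle$ is constant and $\varphi$ increases with speed $\Omega(u)\in[1,3]$. A jump of size $a$ adds $aS^1(\varphi)$ to $u$. Note that $S^1(0)\ge1$ and $S^1(\pi/2)=0$.

(i) Fix $z$ and $S$. We first steer $z$ to $z_*=(\pi/2,0)\in\mathbb T^2$. Start with $w=0$, and wait until the first time $t_1\in(0,2\pi]$ at which $\varphi\in2\pi\Z$. At that time, jump to a height with $\Omega(u)=4\pi/(4\pi-t_1)$. Then $\varphi\in2\pi\Z$ at time $4\pi$, and we jump to $u=\pi/2$. At time $17\pi/4$ we have $S^1(\varphi)=0$, so we can let $w$ jump back to $0$ without changing $u$. From then on $u=\pi/2$ and $\varphi=2t$ modulo $2\pi$. This control $w^*$ satisfies $\Psi^{w^*}z=z_*$ in $\mathbb T^2$.

Let $h$ be the first component of $h_1$ or $h_2$. Linearizing \eqref{eqn:hamilton} at $w^*$ in this direction, and using $\Omega'(\pi/2)=-1$, we find that the endpoint $(v,\varphi)$ varies by
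\[
 \Big(\int S^1(2t)\dot h_t\,dt,\ -\int(L-t)S^1(2t)\dot h_t\,dt\Big).
\]
By \eqref{eqn:directions}, the map $\R^2\ni c\mapsto\Psi^{w+c^1h_1+c^2h_2}z$ therefore has derivative $(a_1+a_2)I_2$ at $c=0$ when $w=w^*$. By the inverse function theorem with parameters, there are a disc $\mathcal D$ centered at $z_*$, a neighborhood $\mathcal U$ of $(z,S)$ and a neighborhood $\mathcal W$ of $w^*$ in $L^2$ with the following property. For all parameters in $\mathcal U\times\mathcal W$, the restriction of this map to the unit disc is uniformly Lipschitz, and its image contains $\mathcal D$. A Lipschitz map increases area by at most a constant factor, and the density of $(\varepsilon_1g_1,\varepsilon_2g_2)$ is bounded below on the unit disc. So for parameters in $\mathcal U$, the law of $\Psi^{\tilde w+\zeta}z$ dominates a constant multiple of $\P(\tilde w+\zeta'\in\mathcal W)$ times Lebesgue measure on $\mathcal D$.

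The last probability is positive and lower semicontinuous in $\tilde w$, hence bounded below on $\mathcal K$. Covering $\mathbb T^2\times\mathcal S$ by finitely many sets $\mathcal U$, we obtain a minorization on one disc centered at $z_*$ which is uniform in $z$, $S$ and $\tilde w$. The final shear depends only on $S$ and $\tilde w_L$, since $\zeta_L=0$. This implies (i).

(ii) Modulo the periodicity of the system, the parameters $(z,z',S,\tilde w)$ range over a compact set, and the probability is lower semicontinuous in them. So it suffices to show that it is positive. The final shear changes heights by a bounded amount, and $\tilde w+\zeta$ has full support in $L^2$. It is therefore enough to find controls for which $u(\Psi^wz')-u(\Psi^wz)$ is arbitrarily large.

Let $\varphi_t=\varphi+\Omega(u)t$ and $\varphi'_t=\varphi'+\Omega(u')t$. Since $\Omega(u)\ne\Omega(u')$, the highest frequency in the trigonometric sum $D(t)=S^1(\varphi'_t)-S^1(\varphi_t)$ does not cancel. Hence there are $0<t_1<t_2<L$ with $D(t_1)\ne D(t_2)$. Take $w=(a\mathbf 1_{[t_1,t_2)},0)$. By Dirichlet's approximation theorem, we can let $|a|\to\infty$, with either sign, in such a way that $aS^1(\varphi_{t_1})$ and $aS^1(\varphi'_{t_1})$ tend to $0$ modulo $2\pi$. The first jump then changes the two angular speeds by $o(1)$. Consequently
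\[
 u(\Psi^wz')-u(\Psi^wz)=u'-u+a\big(D(t_1)-D(t_2)+o(1)\big),
\]
which tends to $+\infty$ for the appropriate sign of $a$.
\end{proof}

\begin{proposition}\label{prop:expansion}
There are $N\ge1$ and a measurable function $\Theta$ on $\mathcal C^N$ such that $\Theta(\tilde w^0,\dots,\tilde w^{N-1})$ is square integrable and has positive mean, and such that the following holds. For every $S\in\mathcal S$ and every connected set $\Gamma\subset\R^2$ on which $u$ is bounded above but not below,
\begin{align}\label{eqn:expansion}
 \E_\zeta\sup_\Gamma\,u\circ\Phi^{w^{N-1}}\circ\dots\circ\Phi^{w^0}\ge\sup_\Gamma u+\Theta(\tilde w^0,\dots,\tilde w^{N-1}).
\end{align}
Here $\E_\zeta$ is the expectation over the $\zeta^j$, for arbitrary fixed values of the $\tilde w^j$.
\end{proposition}

\begin{proof}
Choose a compact set $\mathcal K\subset\mathcal C$ with $\P(\tilde w^0\in\mathcal K)\ge1/2$, and let $c_1$ be as in Lemma \ref{lem:control}. Put $D_j=2C_0(\|\tilde w^j\|_\infty+\E\|\zeta\|_\infty)$ and, for $j\le N\le\infty$,
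\[
 O^N_j:=\sum_{j\le i<N}D_i\prod_{j\le l<i}\big(1-c_1\mathbf 1_{\mathcal K}(\tilde w^l)\big).
\]
By Birkhoff's theorem, $D_i=O(i)$ almost surely and the frequency of the visits of $(\tilde w^l)$ to $\mathcal K$ exists. By Lemma \ref{lem:lln} this frequency equals $\P(\tilde w^0\in\mathcal K)$. Hence $O^\infty_j<\infty$ almost surely. Choose $J$ with $\P(\tilde w^0\in\mathcal K,\ O^\infty_1\le J-1)\ge1/4$, let $c_2$ be the corresponding constant from Lemma \ref{lem:control}, and define
\[
 \Theta:=c_2\,\#\{j<N:\tilde w^j\in\mathcal K,\ O^N_{j+1}\le J-1\}-O^N_0.
\]
This variable is square integrable, and by stationarity $\E\Theta\ge c_2N/4-\E O^N_0$. The variables $O^N_0/N$ are bounded in $L^2$ and tend to $0$ almost surely. So we can fix $N$ with $\E\Theta>0$.

Now fix the $\tilde w^j$. Define $V_N=u$ and $V_j=P_{\tilde w^j}V_{j+1}$. By \eqref{eqn:flux} and area preservation, the correctors $e_j:=V_j-u$ are functions on $\mathbb T^2$ with mean zero, and
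\[
 e_j=(P_{\tilde w^j}u-u)+P_{\tilde w^j}e_{j+1}.
\]
The first term has oscillation at most $D_j$. Lemma \ref{lem:control} (i) and backward induction give $\|e_j\|_\infty\le\osc e_j\le O^N_j$.

Let $\Gamma_0=\Gamma$ and $\Gamma_{j+1}=\Phi^{w^j}\Gamma_j$. These sets are connected, and $u$ is unbounded below on each of them. Condition on $\zeta^0,\dots,\zeta^{j-1}$, and let $z\in\Gamma_j$. All heights in $[u(z)-2\pi,u(z)]$ occur in $\Gamma_j$. So there is $z'\in\Gamma_j$ such that the pair $z,z'$ is as in Lemma \ref{lem:control} (ii). Writing $\Phi=\Phi^{w^j}$ and taking the expectation over $\zeta^j$, we get
\begin{align*}
 \E\sup_{\Gamma_{j+1}}V_{j+1}&\ge\E V_{j+1}(\Phi z)+\E\big(V_{j+1}(\Phi z')-V_{j+1}(\Phi z)\big)^+\\
 &\ge V_j(z)+c_2\mathbf 1_{\mathcal K}(\tilde w^j)\,(J-\osc e_{j+1})^+.
\end{align*}
Take the supremum over $z\in\Gamma_j$, and iterate over $j$. Since $\sup_\Gamma V_0\ge\sup_\Gamma u-O^N_0$, this proves \eqref{eqn:expansion}.
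\end{proof}

\section{Explosion for a drift of supercritical growth}\label{sec:explosion}

Let $\alpha\in(0,1)$, and let $f\colon[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty dr/f(r)<\infty$. We first regularize $f$. With $k(y)=y^2/(1+y^{3/2})$ and a large constant $c$, define
\[
 \frac1{F(r)}:=c\int_0^\infty k(t/r)\,\frac{dt}{tf(t)},\qquad r>0.
\]
Then $F$ is smooth. Restricting the integral to $t\le r$ shows that $F\le f/3$. Moreover $k(y)\le y$, $yk'(y)/k(y)\in[1/2,2]$ and $\int_0^\infty k(y)y^{-2}dy<\infty$. It follows that
\begin{align}\label{eqn:F}
 r\le CF(r)\quad\text{and}\quad\frac12\le\frac{rF'(r)}{F(r)}\le2\quad\text{for }r\ge1,\qquad\int_1^\infty\frac{dr}{F(r)}<\infty.
\end{align}
Set $A:=F^{1/(1-\alpha)}$ and $U(r):=\int_0^rA^\alpha$. In polar coordinates $(r,\theta)$ on $\R^2$, our drift is
\begin{align}\label{eqn:drift}
 b:=r^{\lambda-1}A(r)\,\Omega(U(r))\,\partial_\theta\qquad\text{for }r\ge1,
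\end{align}
with $\Omega$ as in \eqref{eqn:model}. For $r<1$ we multiply this expression by a smooth radial cut-off which vanishes near the origin. Thus $b$ is smooth and
\begin{align}\label{eqn:driftbound}
 \langle b(\xi),\xi\rangle=0,\qquad|b(\xi)|\le|\xi|^\lambda f(|\xi|)^{\frac1{1-\alpha}}.
\end{align}

In setting (A) we take $\sigma=I_2$. In setting (M) we take $d=1$. Choose $0\le\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$, put $\chi_j(r)=\chi(\log_3r-j)$, and define
\[
 \sigma:=\Sigma(r,\theta)\,\partial_r,\qquad\Sigma(r,\theta):=\sum_{j\ge1}\chi_j(r)\cos(3^j\theta).
\]
Since $3^j$ is comparable to $r$ on the support of $\chi_j$, this vector field and all its derivatives are bounded. A scalar path has a canonical weak geometric lift for every $p$. In both settings $\psi(s,t,\cdot)$ is the time-one map of the vector field $\sum_i(x^i_t-x^i_s)\sigma_i$. In particular, \eqref{eqn:flowbounds} holds for $\psi(u,s,\cdot)$ whenever $|x_u-x_s|\le\eta\le1$.

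We compare the equation with the model \eqref{eqn:model} near the radii $R_k:=e^{\sqrt k}$. Note that $R_{k+1}/R_k\to1$ and $R_{k+1}-R_k\to\infty$. In (A) put $n_k=1$ and $S_k(\varphi)=(\cos\varphi,\sin\varphi)$. In (M) put $n_k=3^j$, where $3^j\le R_k<3^{j+1}$, and
\[
 S_k(\varphi)=(R_k/n_k)^\alpha\big(\chi_j(R_k)\cos\varphi+\chi_{j+1}(R_k)\cos3\varphi,\ 0\big).
\]
In the latter case we regard the driver as the first component of a planar path and set $\sigma_2=0$. For large $k$ we have $S_k\in\mathcal S$. The local coordinates and the local time unit are
\[
 u=U(r),\qquad\varphi=n_k\theta,\qquad\tau_k:=\frac{R_k^{1-\lambda}}{n_kA(R_k)}.
\]
We have $1\le\tau_kA(R_k)\le3$.

\begin{lemma}\label{lem:compare}
There is $C_1\ge C_0$ such that for all $N\ge1$ and $Y_0,\varepsilon>0$ the following holds for large $k$. Let $y$ be a solution starting at some time $t_0$ with $R_{k-2}\le|y_{t_0}|\le R_{k+2}$. Let $w^j$ be the blocks of length $L$ of $t\mapsto\tau_k^{-\alpha}x_{t_0+\tau_kt}$, and put $Y=\sum_{j<N}\|w^j\|_\infty$ and $t_1=t_0+NL\tau_k$.
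\begin{itemize}
 \item[(i)] If $Y\le\tau_k^{-\alpha}$, then $y$ stays in $\{R_{k-3}\le r\le R_{k+3}\}$ up to time $t_1$, and $\big|U(|y_{t_1}|)-U(|y_{t_0}|)\big|\le C_1Y$.
 \item[(ii)] If $Y\le Y_0$, and $z$ is the point $y_{t_0}$ in the local coordinates, then
 \[
  \big|U(|y_{t_1}|)-u(\Phi^{w^{N-1}}\circ\dots\circ\Phi^{w^0}z)\big|\le\varepsilon,
 \]
 where the model is taken with $S=S_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As long as $R_k/2\le|y|\le2R_k$, the integral of $|b(y)|/\varrho(y)^\lambda$ over one block is at most $CL\tau_kA(R_k)\le C$. We apply the proof of Lemma \ref{lem:radial} on the $j$-th block, with $\eta=\tau_k^\alpha\|w^j\|_\infty\le1$. Since $\langle b(\xi),\xi\rangle=0$, we find that $|y_t|$ differs from $|y_{t_0}|$ by at most $C\tau_k^\alpha Y\le C$. So $y$ stays in the stated annulus if $k$ is large. There $U'\le C\tau_k^{-\alpha}$, which gives (i).

(ii) We have $\partial_r=A(r)^\alpha\partial_u$ and $\partial_\theta=n_k\partial_\varphi$. On the strip $R_{k-4}\le r\le R_{k+4}$, \eqref{eqn:F} shows that $A(r)/A(R_k)\to1$ uniformly. Hence $\tau_kb-\Omega(u)\partial_\varphi\to0$ uniformly on this strip. In (A),
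\[
 \tau_k^\alpha\sigma_1=(\tau_kA(r))^\alpha\cos\varphi\,\partial_u-\tau_k^\alpha r^{-1}\sin\varphi\,\partial_\varphi,
\]
and there is a similar formula for $\sigma_2$. In (M), for large $k$,
\[
 \tau_k^\alpha\sigma_1=(\tau_kA(r))^\alpha\big(\chi_j(r)\cos\varphi+\chi_{j+1}(r)\cos3\varphi\big)\partial_u.
\]
In both cases $\tau_k^\alpha\sigma_i-S^i_k(\varphi)\partial_u$ tends to $0$ uniformly on the strip, together with its first derivatives in $(u,\varphi)$. The rescaled driver is bounded by $Y_0$. So, in local coordinates, $\psi(t_0,t_0+\tau_kt,\cdot)$ differs from the shear of the model by $o(1)$ in $C^1$. Consequently, the right hand side of the rescaled equation \eqref{eqn:ode} differs from that of \eqref{eqn:hamilton} by $o(1)$, uniformly. The latter is Lipschitz with a constant depending only on $Y_0$. Gronwall's lemma on $[0,NL]$ gives (ii).
\end{proof}

Our second main result shows that \eqref{eqn:osgood} cannot be weakened in Theorem \ref{thm:main} or in Theorem \ref{thm:fbm}.

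\begin{theorem}\label{thm:explosion}
Let $m\ge2$ and $\alpha\in(0,1)$, and let $f\colon[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_1^\infty dr/f(r)<\infty$. In setting (A) let $\sigma=I_m$. There exist a smooth drift $b$ satisfying \eqref{eqn:driftbound} and, in setting (M), a single smooth vector field $\sigma$ which is bounded together with all its derivatives, such that the following holds for every $T>0$.
\begin{enumerate}
 \item There is an $\alpha$-H\"older path $x$ for which some solution of \eqref{eqn:rde} explodes in $[0,T]$.
 \item If $x$ is a fractional Brownian motion with Hurst parameter $H=\alpha$, then almost surely some solution of \eqref{eqn:rde} starting at time $0$ explodes in $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of explosion uses only the properties \eqref{eqn:F} of $F$. For example, take $F(r)=r^{1+\varepsilon}$ with $0<\varepsilon\le1$, and let $W$ be a planar Brownian motion. The SDE $dY=b(Y)\,dt+dW$ with
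\[
 b(\xi)=|\xi|^{2+2\varepsilon}\Big(2+\cos\frac{|\xi|^{2+\varepsilon}}{2+\varepsilon}\Big)(-\xi_2,\xi_1)\qquad\text{for }|\xi|\ge1
\]
is not strongly complete. For $\varepsilon=0$ it is strongly complete by Theorem \ref{thm:fbm}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:explosion}]
It suffices to treat $m=2$. For $m>2$ we let the planar vector fields act on the first two coordinates, which then decouple from the others; \eqref{eqn:driftbound} is preserved because $f$ is nondecreasing. We take $b$ and $\sigma$ as constructed above.

\emph{Proof of (1).} In setting (A) put $\Sigma=(\cos\theta,\sin\theta)$. Starting from a large radius, solve
\[
 \dot r=\Omega(U(r))F(r)|\Sigma|^2,\qquad\dot\theta=r^{\lambda-1}\Omega(U(r))A(r),\qquad\dot x=\Omega(U(r))F(r)\Sigma.
\]
Then $y=(r,\theta)$ solves \eqref{eqn:rde} with driver $x$, and $r$ is nondecreasing. On the shell $3^j\le r\le3^{j+1}$, put $\varphi=3^{(1-\lambda)j}\theta$ and $A_j=A(3^j)$. There $\dot\varphi$ is comparable to $A_j$, and $dr/d\varphi$ is comparable to $A_j^{-\alpha}|\Sigma|^2$. Moreover $|\Sigma|\ge1/2$ whenever $\varphi$ is within $\pi/9$ of $2\pi\Z$. The shell is therefore crossed in time at most $C(1+3^jA_j^\alpha)/A_j\le C3^j/F(3^j)$. These times are summable by \eqref{eqn:F}. So the solution explodes at some time $T_*$, and $T_*<T$ if the initial radius is large.

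On the same shell, $dx/d\varphi=(r/3^j)^{1-\lambda}A(r)^{-\alpha}\Sigma$ is a trigonometric polynomial in $\varphi$ without constant term. Its coefficients are functions of the monotone variable $r$, with supremum and total variation at most $CA_j^{-\alpha}$. Integration by parts shows that $x$ oscillates by at most $CA_j^{-\alpha}$ while $y$ is in the shell. Since $A_j$ grows geometrically, it follows that
\[
 |x_t-x_{t'}|\le CA(r_{t'})^{-\alpha}\qquad\text{for }t'\le t<T_*.
\]
Given $s<t<T_*$, let $t'$ be the first time in $[s,t]$ with $A(r_{t'})\ge1/(t-s)$, and let $t'=t$ if there is none. Then $|x_t-x_{t'}|\le C(t-s)^\alpha$. Since $|\dot x|\le3A(r)^{1-\alpha}$, we also have $|x_{t'}-x_s|\le3(t-s)^\alpha$. Thus $x$ is $\alpha$-H\"older on $[0,T_*)$, and we extend it by a constant to $[0,T]$.

\emph{Proof of (2).} Take $N$ and $\Theta$ from Proposition \ref{prop:expansion}. In the notation of Lemma \ref{lem:split}, let $Y_i=\sum_{iN\le j<(i+1)N}\|w^j\|_\infty$ and
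\[
 \Theta_i:=\Theta(\tilde w^{iN},\dots,\tilde w^{(i+1)N-1})-\varepsilon-2C_1\E_\zeta\big[Y_i\mathbf 1_{\{Y_i>Y_0\}}\big].
\]
We fix $\varepsilon$ so small and $Y_0$ so large that $\mu:=\E\Theta_i>0$. Put
\[
 \delta_k:=U(R_{k+1})-U(R_k),\qquad l_k:=\lceil2\delta_k/\mu\rceil,\qquad T_k:=l_kNL\tau_k.
\]
Then $\delta_{k+1}/\delta_k\to1$ and $\delta_k\ge R_{k+1}-R_k$ for large $k$. Moreover $T_k\le C\int_{R_k}^{R_{k+1}}dr/F(r)$, so that $\sum_kT_k<\infty$.

To have a globally defined flow, we cut off $b$ smoothly outside a ball of radius $Q$. Let $\phi_t$ be the resulting solution map from time $0$ to time $t$. Let $I$ be a line segment with endpoint $0$, and put $M_t=\max_I|\phi_t|$. We claim that for large $k$, all $Q\ge2R_k$ and all deterministic $t\ge0$,
\begin{align}\label{eqn:stage}
 \P\Big(M_t\ge R_k,\ \sup_{s\le t+T_k}|\phi_s(0)|\le R_{k-2},\ M_{t+T_k}<R_{k+1}\Big)\le\pi_k:=C\big(\delta_k^{H-1}+R_k^{-1}\big),
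\end{align}
where $C$ does not depend on $k$, $Q$, $t$ or $I$. Note that $\sum_k\pi_k<\infty$.

To prove the claim, apply Lemma \ref{lem:split} to the fractional Brownian motion $\tau_k^{-H}x_{\tau_k\cdot}$, with $t_0=t/\tau_k$. Let $\mathcal F_i$ be generated by $\tilde B$ and the $\zeta^j$ with $j<iN$. Set $s_i=t+iNL\tau_k$ and
\[
 X_i:=U(\min\{M_{s_i},R_{k+2}\}).
\]
Call the index $i$ \emph{admissible} if $|\phi_{s_i}(0)|\le R_{k-2}$ and $M_{s_i}\ge R_{k-1}$. This is an event in $\mathcal F_i$. If $i$ is admissible, let $G_i$ be the point of $[-C_1Y_i,C_1Y_i]$ nearest to $U(M_{s_{i+1}})-X_i$. Otherwise let $G_i=C_1Y_i$. We first show that
\begin{align}\label{eqn:gain}
 \E[G_i\mid\mathcal F_i]\ge\Theta_i.
\end{align}

Suppose that $i$ is admissible. The path $\phi_{s_i}(I)$ contains an arc along which $U(r)$ runs from $U(R_{k-2})$ to $X_i$ and stays between these values. Lift this arc to the $(u,\varphi)$-plane and attach a downward vertical half-line at its lower end. The resulting set $\Gamma$ is connected, and $\sup_\Gamma u=X_i$. Let $G$ be the increase of its maximal height under the model flow with $S=S_k$ over the next $N$ blocks. Then $|G|\le C_0Y_i$ by \eqref{eqn:flux}. If $Y_i\le Y_0$ and $k$ is large, the new maximum is attained on the image of the arc, because $X_i-U(R_{k-2})\ge\delta_{k-2}>2C_0Y_0$. In this case Lemma \ref{lem:compare} (ii) gives $G_i\ge G-\varepsilon$. If $Y_i>Y_0$, we have $G_i\ge G-2C_1Y_i$. So \eqref{eqn:gain} follows from Proposition \ref{prop:expansion}. If $i$ is not admissible, then $G_i\ge G$ for any set $\Gamma$ as in that proposition, and \eqref{eqn:gain} follows as well.

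Now consider
\[
 Z_l:=\sum_{i<l}\big(G_i-\E[G_i\mid\mathcal F_i]\big)+\sum_{i<l}(\Theta_i-\mu).
\]
The first sum is a martingale whose increments are bounded in $L^2$, and Lemma \ref{lem:lln} applies to the second. Hence $\E\max_{l\le l_k}Z_l^2\le Cl_k^{1+H}$. Outside an event of probability at most $C\delta_k^{H-1}$ we therefore have $\max_{l\le l_k}|Z_l|\le\delta_k/4$, and by \eqref{eqn:gain},
\begin{align}\label{eqn:sums}
 \sum_{l\le i<l'}G_i\ge\mu(l'-l)-\delta_k/2\qquad\text{for all }0\le l\le l'\le l_k.
\end{align}
By \eqref{eqn:F} we have $l_k\le CR_kA(R_k)^H\le C/\tau_k$ and $\tau_k\le C/R_k$. Since $Y_i$ has moments of all orders, outside a further event of probability at most $Cl_k\tau_k^2\le C/R_k$ we also have $Y_i\le\tau_k^{-H}$ for all $i<l_k$.

Suppose that neither exceptional event occurs, and that the first two conditions in \eqref{eqn:stage} hold. If $i<l_k$ is admissible, apply Lemma \ref{lem:compare} (i) to a point of $\phi_{s_i}(I)$ with $U(r)=X_i$. This gives $U(M_{s_{i+1}})-X_i\ge-C_1Y_i$, and thus
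\[
 X_{i+1}\ge\min\{X_i+G_i,\ U(R_{k+2})\}.
\]
If all indices $i<l$ are admissible, this recursion and \eqref{eqn:sums} imply
\[
 X_l\ge\min\{U(R_k)+\mu l,\ U(R_{k+2})\}-\delta_k/2.
\]
For large $k$ we have $\delta_k/2\le\min\{\delta_{k-1},\delta_{k+1}\}$. So $X_l\ge U(R_{k-1})$, and $l$ is admissible too. By induction the last estimate holds for $l=l_k$, where it gives $X_{l_k}\ge U(R_{k+1})$. This proves \eqref{eqn:stage}.

Finally, let $k_0$ be so large that $\sum_{k\ge k_0}T_k\le T$, and let $I=[0,R_{k_0}]\times\{0\}$. For $k_1>k_0$, apply \eqref{eqn:stage} with $Q=2R_{k_1}$ at the times $t=\sum_{k_0\le k'<k}T_{k'}$, for $k_0\le k<k_1$. With probability at least $1-\sum_{k\ge k_0}\pi_k$, one of the following happens by time $T$: the solution starting in $0$ leaves the ball of radius $R_{k_0-2}$, or some solution starting in $I$ reaches the radius $R_{k_1}$. Neither event is affected by the cut-off, so this statement holds for the original equation.

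Let $\mathcal E$ be the event that no solution starting at time $0$ explodes in $[0,T]$. On $\mathcal E$, the solutions starting in $I$ are uniformly bounded by Proposition \ref{prop:local}. Letting $k_1\to\infty$, we obtain
\[
 \P(\mathcal E)\le\sum_{k\ge k_0}\pi_k+\P\Big(\mathcal E\cap\Big\{\sup_{t\le T}|\phi(0,t,0)|>R_{k_0-2}\Big\}\Big).
\]
Both terms tend to $0$ as $k_0\to\infty$. Hence $\P(\mathcal E)=0$.
\end{proof}

\end{document}
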